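\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\Ge{{\bf e}}\def\Gm{{\bf m}}\def\Gn{{\bf n}}\def\Gp{{\bf p}}\def\Gr{{\bf r}}
\def\GA{{\bf A}}\def\GB{{\bf B}}\def\GI{{\bf I}}\def\GQ{{\bf Q}}\def\GR{{\bf R}}\def\GS{{\bf S}}
\def\cC{{\cal C}}\def\cE{{\cal E}}\def\cI{{\cal I}}\def\cJ{{\cal J}}\def\cK{{\cal K}}
\def\cM{{\cal M}}\def\cQ{{\cal Q}}\def\cU{{\cal U}}\def\cV{{\cal V}}\def\cW{{\cal W}}
\def\cY{{\cal Y}}\def\cZ{{\cal Z}}
\def\wto{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}

\begin{document}
\title{Asymptotic behavior of a plate carrying a rod of arbitrary thickness and stiffness.}
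\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive from nonlinear elasticity the limit energy of a thin plate on which a thin rod stands. No relation is assumed between the two thicknesses and the ratio of the elastic moduli. The plate follows the von K\'arm\'an or the linear model, and the rod any model from the linear one to Kirchhoff's. In general the limit junction is elastic. Its energy has two terms, one given by a punch problem in a half-space and one by a logarithmic layer in the plate. We determine exactly when the known rigid junction conditions hold.
\end{abstract}

\section{Introduction}

We study a nonlinearly elastic body formed by a plate of thickness $2\delta$, clamped along part of its edge, and a rod of radius $\eps$ standing on it. The elastic moduli are of order $1$ in the plate and $q^2$ in the rod, and the loads produce an energy of order $E$. Blanchard and Griso identified the limit of the rescaled infimum of the total energy in two situations. In \cite{BG1} they assume
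\begin{equation}\label{old}
q=\eps^\eta,\qquad \delta^3=q^2\eps^2,\qquad E=\delta^{2\kappa-1}=q^2\eps^{2\kappa'},\qquad \eta>-1,\quad \kappa,\kappa'\ge3,
\end{equation}
and in \cite{BG2} they take $\eps=\delta$, $q=1$, $E=\delta^5$. Both limit models have a \emph{rigid} junction: the foot of the rod follows the deflection of the plate and does not rotate.

Here $\delta$ and $\eps$ tend to zero independently and $q$ is arbitrary. An energy $E$ deflects the plate by an amount $a=\sqrt{E/\delta^3}$. It can turn the sections of the rod in three ways: by bending or twisting the rod, by deforming the plate within a distance $\eps$ of the foot, or by bending the plate at all the scales between $\eps$ and $1$. The corresponding angles are of order
\begin{equation}\label{angles}
b_r=\sqrt{\frac{E}{q^2\eps^4}},\qquad b_c=\sqrt{\frac{E}{\eps^3}},\qquad b_p=\sqrt{\frac{E|\ln\eps|}{\delta^3}}.
\end{equation}
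Our only assumption on the parameters is
\begin{equation}\label{H}
E\le C\min(\delta^5,\;q^2\eps^4,\;\eps^3).
\end{equation}
It says that these angles are bounded and that the plate is in the von K\'arm\'an or the linear regime. Higher energies in the plate are not treated.

The main result, Theorem \ref{main}, gives the limit energy when $b_c\to0$. Theorem \ref{finite} treats the remaining case, where the strains under the foot are finite, for plate materials with quadratic growth. The junction is rigid if and only if $b_c+b_p=o(b_r)$. Otherwise it stores energy, and we compute this energy. We point out three consequences.

First, for a structure made of a single material the junction is rigid if and only if $\eps^4|\ln\eps|\ll\delta^3$. At the threshold the rod rests on an elastic hinge with an explicit stiffness.

Second, under \eqref{old} we recover the model of \cite{BG1} if $\eta>-1/2$, we find an elastic junction if $\eta=-1/2$, and the rescaled infimum may tend to $-\infty$ if $\eta<-1/2$ (Corollary \ref{cor}). The theorem of \cite{BG1} is stated for all $\eta>-1$; Remark \ref{overlap} explains the difference.

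Third, the smallness assumptions on the forces in \cite{BG1,BG2} are removed for all transverse forces and couples. For the in-plane forces on the plate and the axial force on the rod they are replaced by linear buckling criteria. For a rigid junction the criterion on the rod is optimal, up to the case of equality.

The same geometry was studied in linear elasticity by Gaudiello, Monneau, Mossino, Murat and Sili \cite{GMMMS}, with the far end of the rod clamped. They obtain the rigid conditions for $\eps\gg\delta^2$ and ask whether this restriction is needed. In our setting, and in their coupled regime $\delta^3\sim q^2\eps^2$, the exact condition is $\eps\gg\delta^3$. For linearly elastic plates and rods of comparable thickness, Nazarov proved weighted Korn inequalities and constructed asymptotics \cite{N04,N25}. Boundary layers and logarithmic terms are familiar in linear problems of this type; see \cite{KMM}, \cite{BCN} for scalar equations, and \cite{BuCN} for plates clamped on small areas. The membrane--string regime is treated in \cite{FZ}. We know of no earlier derivation of an elastic plate--rod junction from nonlinear elasticity.

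Away from the junction we use the decompositions of \cite{BGrod,BGshell} and the methods of \cite{FJM1,FJM2,MM1,MM2}. The new arguments are in Lemmas \ref{junction} and \ref{lowj} and in the matching construction of Section 7. We attach a rotation $\GR_*$ to the part of the plate below the rod. The energy needed to pass from the identity to $\GR_*$ is bounded from below by testing the strain against the classical stress field of a point couple. The energy needed to pass from $\GR_*$ to the rotation of the foot is found by a blow-up. The a priori estimate follows the idea of the stability alternative of Lecumberry and M\"uller \cite{LM}.

Section 2 fixes the notations and Section 3 recalls the decompositions. Section 4 contains the estimates near the foot of the rod. The energy and the forces are described in Section 5. Section 6 gives the lower bounds in the plate, in the rod and at the junction. The main results are stated and proved in Section 7, and two proofs are deferred to the Appendix. For background on plates and multi-structures see \cite{Ciarlet,KMM}.

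\section{Notations and geometry of the structure.}

Let $\omega\subset\R^2$ be a bounded Lipschitz domain containing the origin $O$. Let $\gamma_0\subset\partial\omega$ be nonempty and relatively open, with finitely many components whose closures are disjoint. The disc of center $O$ and radius $\rho$ is $D_\rho$, and $D=D_1$. We fix $\rho_0<1$ with $\overline{D_{\rho_0}}\subset\omega$. The plate, the rod and its foot are
$$\Omega_\delta=\omega\times I_\delta,\quad I_\delta=]-\delta,\delta[,\qquad B_{\eps,\delta}=D_\eps\times]\delta,L[,\qquad F=D_\eps\times\{\delta\},$$
and the structure is ${\cal S}=\Omega_\delta\cup F\cup B_{\eps,\delta}$. A deformation $v\in H^1({\cal S};\R^3)$ is \emph{admissible} if its displacement $u(x)=v(x)-x$ vanishes on $\gamma_0\times I_\delta$.

Greek indices take the values $1,2$ and are summed when repeated. We write $x'=x_\alpha\Ge_\alpha$ and $e(u)=\sym\nabla u$, and $\widehat k$ is the matrix of $x\mapsto k\land x$. The mean of $g$ over $D_\rho$ is $\langle g\rangle_\rho$. The space $H^j_{\gamma_0}(\omega)$ consists of the functions of $H^j(\omega)$ whose derivatives of order less than $j$ vanish on $\gamma_0$.

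The positive parameters $(\delta,\eps,q,E)$ run through a sequence along which $\delta,\eps\to0$. The index is usually omitted, and the constants $C$ do not depend on it.

\section{Decompositions of the deformations of the plate and of the rod.}

For an admissible $v$, let $d_p$ and $d_r$ be the norms of $\dist(\nabla v,SO(3))$ in $L^2(\Omega_\delta)$ and in $L^2(B_{\eps,\delta})$, and set ${\sf a}=d_p/\delta^{3/2}$.

The rigidity theorem of \cite{FJM1} states that, on a bounded Lipschitz domain, $\nabla v$ is within $C\|\dist(\nabla v,SO(3))\|_{L^2}$ of a constant rotation in $L^2$. The constant is invariant under dilations. The next two results derive from it; see \cite[Theorem 3.3]{BGshell} and \cite[Theorem II.2.2]{BGrod}. Both are restated in the Appendix of \cite{BG1}.

\begin{theorem}\label{decp}
There is $\GS\in H^1(\omega;\R^{3\times3})$, equal to $\GI$ on $\gamma_0$, such that
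$$\|\nabla v-\GS\|_{L^2(\Omega_\delta)}\le Cd_p,\qquad \|\nabla\GS\|_{L^2(\omega)}\le C{\sf a}.$$
\end{theorem}

\begin{theorem}
Let $\cY(x_3)$ be the mean of $u$ over the section $D_\eps\times\{x_3\}$. There is $\GQ\in H^1(\delta,L;SO(3))$ such that $u=\cY+(\GQ-\GI)x'+\overline w$ in $B_{\eps,\delta}$, with
\begin{equation}\label{rod}
\begin{gathered}
\eps^{-1}\|\overline w\|_{L^2(B_{\eps,\delta})}+\|\nabla\overline w\|_{L^2(B_{\eps,\delta})}\le Cd_r,\\
\eps^2\|\GQ'\|_{L^2(\delta,L)}+\eps\|\cY'-(\GQ-\GI)\Ge_3\|_{L^2(\delta,L)}\le Cd_r.
\end{gathered}
\end{equation}
\end{theorem}

Set $\cM_\alpha(x_3)=\frac4{\pi\eps^4}\int_{D_\eps}x_\alpha u\,dx'$. From \eqref{rod} and the trace inequality in $D_\eps\times]\delta,\delta+\eps[$,
\begin{equation}\label{rod2}
\|\cM_\alpha-(\GQ-\GI)\Ge_\alpha\|_{L^2(\delta,L)}\le Cd_r/\eps,\qquad \|\overline w\|_{L^2(F)}\le C\sqrt\eps\,d_r .
\end{equation}
On $]0,\delta[$ we extend $\GQ$ and $\cY$ by constants, and the other fields of the rod by zero.

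In the plate, let $\GR(x')$ be a rotation nearest to $\GS(x')$, chosen measurably, and set
$$\cV=\frac1{2\delta}\int_{I_\delta}u\,dx_3,\qquad \psi=\frac3{2\delta^3}\int_{I_\delta}x_3u\,dx_3=\frac3{4\delta^3}\int_{I_\delta}(\delta^2-x_3^2)\partial_3u\,dx_3 .$$
We have $|\GR-\GS|\le\dist(\nabla v,SO(3))+|\nabla v-\GS|$ and $|\GR-\GI|\le2|\GS-\GI|$. Since $\GR$ does not depend on $x_3$ and $\sym(\GR-\GI)=-\frac12(\GR-\GI)^T(\GR-\GI)$,
\begin{align}
\partial_\alpha\psi&=\frac3{2\delta^3}\int_{I_\delta}x_3(\nabla v-\GR)\Ge_\alpha\,dx_3,\label{mom1}\\
e_{\alpha\beta}(\cV)&=-\frac12(\GR-\GI)\Ge_\alpha\cdot(\GR-\GI)\Ge_\beta+\frac1{2\delta}\int_{I_\delta}\big(\sym(\nabla v-\GR)\big)_{\alpha\beta}\,dx_3.\label{mom0}
\end{align}
Theorem \ref{decp} and the Poincar\'e and Sobolev inequalities therefore give
\begin{equation}\label{plate}
\begin{gathered}
\|\nabla v-\GR\|_{L^2(\Omega_\delta)}\le Cd_p,\\
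\|\GR-\GS\|_{L^2(\omega)}+\|\partial_\alpha\cV-(\GR-\GI)\Ge_\alpha\|_{L^2(\omega)}+\|\psi-(\GR-\GI)\Ge_3\|_{L^2(\omega)}\le C\delta{\sf a},\\
\|\GS-\GI\|_{H^1(\omega)}+\|\GR-\GI\|_{L^8(\omega)}+\|\cV\|_{H^1(\omega)}+\|\psi\|_{H^1(\omega)}\le C{\sf a}.
\end{gathered}
\end{equation}

\section{Estimates near the foot of the rod.}

Set $h=\max(\eps,\delta)$ and $\cC_h=D_h\times I_\delta$. Let $\GR_*\in SO(3)$ minimize $\|\nabla v-\GR_*\|_{L^2(\cC_h)}$. The field
$$\phi(x)=v(x)-\GR_*x-\langle\cV\rangle_h$$
has mean zero in $\cC_h$. We denote by $\phi_F$ its mean over $F$. Comparing the traces of $v$ from the plate and from the rod, we get
\begin{equation}\label{match}
\phi=\phi_F+(\GQ(\delta)-\GR_*)x'+\overline w\ \hbox{ on }F,\qquad
\cY(\delta)=\langle\cV\rangle_h+\delta(\GR_*-\GI)\Ge_3+\phi_F.
\end{equation}

\begin{lemma}\label{junction}
For every admissible $v$ and every $\rho\in[h,\rho_0]$,
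\begin{gather}
|\langle\partial_\alpha\cV\rangle_h-(\GR_*-\GI)\Ge_\alpha|+|\langle\psi\rangle_h-(\GR_*-\GI)\Ge_3|\le C{\sf a},\qquad |\GR_*-\GI|\le C\sqrt{|\ln h|}\,{\sf a},\label{j1}\\
|\langle\cV\rangle_h-\langle\cV\rangle_\rho|\le C(\sqrt\rho+\sqrt\delta){\sf a},\qquad |\cY(\delta)-\langle\cV\rangle_h-\phi_F|\le C\sqrt\delta\,{\sf a},\label{j2}\\
\eps^{-1}|\phi_F|+|\GQ(\delta)-\GR_*|\le C\big({\sf a}+\eps^{-3/2}(d_p+d_r)\big).\label{j3}
\end{gather}
If $\eps\le\delta$ then, with an absolute constant $C_0$,
\begin{equation}\label{j4}
|\GQ(\delta)-\GR_*|\le\eps^{-3/2}\big(C_0\|\dist(\nabla v,SO(3))\|_{L^2(\cC_h)}+Cd_r\big).
\end{equation}
\end{lemma}

\begin{proof}
{\it Step 1. From the scale $1$ to the scale $h$.} Theorem \ref{decp} and the Poincar\'e inequality in $D_h$ give $\|\nabla v-\langle\GS\rangle_h\|_{L^2(\cC_h)}\le Ch\sqrt\delta\,{\sf a}\le C|\cC_h|^{1/2}{\sf a}$. Hence $\dist(\langle\GS\rangle_h,SO(3))\le C{\sf a}$, and the minimality of $\GR_*$ yields
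\begin{equation}\label{gradphi}
\|\nabla\phi\|_{L^2(\cC_h)}\le C|\cC_h|^{1/2}{\sf a},\qquad |\GR_*-\langle\GS\rangle_h|\le C{\sf a}.
\end{equation}
The first estimate in \eqref{j1} follows by averaging $\nabla\phi$.

For $g\in H^1(\omega)$ we integrate the identity $\frac d{ds}\langle g\rangle_s=\frac1{\pi s^3}\int_{D_s}x'\cdot\nabla g$ and find
$$|\langle g\rangle_h-\langle g\rangle_\rho|\le\frac1\pi\int_{D_\rho}\frac{|\nabla g|}{\max(|x'|,h)}.$$
The weight $1/\max(|x'|,h)$ has norm at most $C\sqrt{|\ln h|}$ in $L^2(D_\rho)$ and at most $C\sqrt\rho$ in $L^{4/3}(D_\rho)$. The choice $g=\GS$, $\rho=\rho_0$ completes the proof of \eqref{j1}. For $g=\cV$ we split $\partial_\alpha\cV$ into $(\GR-\GI)\Ge_\alpha$, estimated in $L^4$, and a remainder, estimated in $L^2$ by \eqref{plate}. As $\delta\sqrt{|\ln h|}\le C\sqrt\delta$, this gives the first estimate in \eqref{j2}. The second follows from \eqref{match} and \eqref{j1}.

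{\it Step 2. From the scale $h$ to the foot.} The distance between two rotations is controlled by their first two columns. So \eqref{match} and \eqref{rod2} give, with an absolute constant $C_1$,
$$\eps^{-1}|\phi_F|+|\GQ(\delta)-\GR_*|\le C_1\eps^{-2}\|\phi\|_{L^2(F)}+C\eps^{-3/2}d_r.$$
If $\eps>\delta$, the Poincar\'e inequality in the convex set $\cC_h$ and \eqref{gradphi} give
$$\|\phi\|^2_{L^2(F)}\le C\delta^{-1}\|\phi\|^2_{L^2(\cC_h)}+C\delta\|\partial_3\phi\|^2_{L^2(\cC_h)}\le C\eps^4{\sf a}^2.$$
If $\eps\le\delta$, then $\cC_h$ is a dilate of a fixed cylinder. H\"older's inequality, the scale invariant trace inequality for functions of mean zero, and the rigidity theorem give, with absolute constants,
$$\|\phi\|_{L^2(F)}\le C\sqrt\eps\|\phi\|_{L^4(\partial\cC_h)}\le C\sqrt\eps\|\nabla\phi\|_{L^2(\cC_h)}\le C\sqrt\eps\|\dist(\nabla v,SO(3))\|_{L^2(\cC_h)}.$$
This proves \eqref{j3} and \eqref{j4}.
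\end{proof}

\section{Elastic energy and applied forces.}

The stored energies $W_p,W_r:\R^{3\times3}\to[0,+\infty]$ are Borel functions, invariant under left multiplication by rotations. For $i\in\{p,r\}$ we assume that $W_i\ge c_0\dist^2(\cdot,SO(3))$ with $c_0>0$, and that
$$W_i(\GI+G)=Q_i(G)+o(|G|^2)\ \hbox{ as }G\to0,\qquad Q_i(G)=\mu_i|\sym G|^2+\frac{\lambda_i}2(\tr G)^2,$$
where $\mu_i>0$, $\lambda_i\ge0$. The St Venant--Kirchhoff law of \cite{BG1,BG2} is an example. The Young moduli and Poisson ratios are $Y_i$ and $\nu_i$. The minimum of $Q_p(G)$ over the matrices whose upper left $2\times2$ block has symmetric part $A$ is
$$Q_2(A)=\frac{\sf D}2\big[(1-\nu_p)|A|^2+\nu_p(\tr A)^2\big],\qquad {\sf D}=\frac{Y_p}{1-\nu_p^2}.$$
The elastic energy, the total energy and its infimum over the admissible deformations are
$$\cE(v)=\int_{\Omega_\delta}W_p(\nabla v)+q^2\int_{B_{\eps,\delta}}W_r(\nabla v),\qquad J(v)=\cE(v)-\int_{\cal S}f\cdot u,\qquad m_\delta=\inf J\le0.$$

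\subsection{The parameters.}

We assume \eqref{H} from now on. With $a=\sqrt{E/\delta^3}$ and \eqref{angles}, we set
$$\Lambda=|\ln\eps|,\qquad b=\max(b_r,b_c,b_p),\qquad c=\max(a,\eps b,b^2).$$
The numbers $b$ and $c$ will be the orders of the transverse and axial displacements of the rod. Along a subsequence, which we fix, the following finite limits exist:
$$\frac a\delta\to\ell,\qquad b\to b_0,\qquad \frac{(b_r,b_c,b_p)}b\to(s_r,s_c,s_p),\qquad \frac{(a,\eps b,b^2)}c\to(\theta_1,\theta_2,\theta_3).$$
We shall use the following facts:
\begin{equation}\label{facts}
\begin{gathered}
a/b\to0,\qquad b_p\to0,\qquad s_c>0\ \Rightarrow\ \eps/\delta\to0,\\
s_p>0\ \Rightarrow\ \delta\le C\eps\Lambda^{1/3}\ \hbox{ and }\ \theta_3=0.
\end{gathered}
\end{equation}
They follow from $b_p^2=a^2\Lambda=b_c^2\Lambda\eps^3/\delta^3$. Indeed $b_p^2\le C\delta^2|\ln\delta|$ if $\eps\ge\delta^2$, and $b_p^2\le C\eps^{3/2}\Lambda$ otherwise. If $s_p>0$, then $b^2/c\le Ca\Lambda\le C\eps\Lambda^{4/3}$.

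Suppose that $\cE(v)\le CM^2E$ for some $M\ge1$. Then \eqref{rod} and Lemma \ref{junction} give
\begin{equation}\label{scaled}
\begin{gathered}
{\sf a}\le CMa,\qquad d_r\le CM\eps^2b_r,\qquad |\GR_*-\GI|\le CMb_p,\\
\eps^{-1}|\phi_F|+|\GQ(\delta)-\GR_*|\le CM(b_c+a+\sqrt\eps\,b_r),\\
\|\GQ-\GI\|_{H^1(0,L)}\le CMb,\qquad |\cY(\delta)|\le CM(a+\eps b).
\end{gathered}
\end{equation}

\subsection{The forces and the energy estimate.}

Given $f_p\in L^2(\omega;\R^3)$ and $f_r,g_1,g_2\in L^2(0,L;\R^3)$, we take
\begin{equation}\label{forces}
\begin{aligned}
f&=\delta a\,f_{p,\alpha}\Ge_\alpha+\delta^2a\,f_{p,3}\Ge_3&&\hbox{in }\Omega_\delta,\\
f&=\frac E{\eps^2}\Big[\frac1bf_{r,\alpha}\Ge_\alpha+\frac1cf_{r,3}\Ge_3+\frac{x_\alpha}{b\eps^2}g_\alpha\Big]&&\hbox{in }B_{\eps,\delta}.
\end{aligned}
\end{equation}
For the parameters of \cite{BG2}, and for those of \cite{BG1} with $\eta\ge-1/2$, these are the forces used in those papers. Their work is given by
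\begin{equation}\label{work}
\frac1E\int_{\cal S}f\cdot u=2\int_\omega\Big(f_{p,\alpha}\frac{\cV_\alpha}{\delta a}+f_{p,3}\frac{\cV_3}a\Big)+\pi\int_\delta^L\Big(f_{r,\alpha}\frac{\cY_\alpha}b+f_{r,3}\frac{\cY_3}c+g_\alpha\cdot\frac{\cM_\alpha}{4b}\Big).
\end{equation}
Let $N(x_3)=\pi\int_{x_3}^Lf_{r,3}$ be the tension in the rod, and let $K_0=c_0/C_0^2$.

\medskip\noindent{\bf Stability assumptions.}
{\it
\begin{itemize}
\item[$(S_p)$] There is a symmetric $\Sigma\in L^2(\omega;\R^{2\times2})$ with $\int_\omega\Sigma:e(\varphi)=2\int_\omega f_{p,\alpha}\varphi_\alpha$ for all $\varphi\in H^1_{\gamma_0}(\omega)^2$, such that
$$\frac23\int_\omega Q_2(\nabla^2w)+\frac\ell2\int_\omega\Sigma\nabla w\cdot\nabla w>0\quad\hbox{for all nonzero }w\in H^2_{\gamma_0}(\omega).$$
\item[$(S_r)$] Either $b_0>0$, or for all nonzero $(y_0,\varkappa)\in\R\times L^2(0,L)$
$$K_0y_0^2+\frac{\pi Y_r}8\int_0^L\varkappa^2+\frac{\theta_3}2\int_0^LN\Big(s_cy_0+s_r\int_0^{x_3}\varkappa\Big)^2dx_3>0.$$
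\end{itemize}}

By Korn's inequality there is always a field $\Sigma$ in equilibrium with $(f_{p,1},f_{p,2})$ and depending continuously on it. So $(S_p)$ holds if $\ell=0$ or if the $f_{p,\alpha}$ are small. Likewise $(S_r)$ holds if $\theta_3=0$, if $N\ge0$, or if $f_{r,3}$ is small. Nothing is required of $f_{p,3}$, $f_{r,\alpha}$ and $g_\alpha$.

\begin{lemma}\label{apriori}
Assume $(S_p)$ and $(S_r)$. There is a constant $C$ such that, from some index on, $J(v)\le E$ implies $\cE(v)\le CE$, and $m_\delta\ge-CE$.
\end{lemma}

The proof uses Section 6 and is given in the Appendix.

\section{Limits of the strains and lower bounds.}

For a symmetric matrix $\sigma$ let $Q_i^*(\sigma)=\sup_G(\sigma:G-Q_i(G))$. There is a function $\varpi$, with $\varpi(\tau)\to0$ as $\tau\to0$, such that
\begin{equation}\label{dual}
W_i(\GI+G)\ge\sigma:G-Q_i^*(\sigma)-\varpi(\tau)|G|^2\qquad\hbox{for all }G\hbox{ and all }|\sigma|\le\tau.
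\end{equation}
For $|G|\le\sqrt\tau$ this follows from the expansion of $W_i$. For $|G|>\sqrt\tau$ it follows from $W_i\ge0$ and $\sigma:G\le\sqrt\tau|G|^2$.

Now let $\tau_n\to0$, and let $G_n\wto G$ in $L^2$ on a bounded set. Apply \eqref{dual} with $\sigma=\tau_n\sigma_0$, where $\sigma_0$ is a bounded field, and take the supremum over $\sigma_0$. This gives the known inequality (see \cite{FJM1})
\begin{equation}\label{lsc}
\liminf\frac1{\tau_n^2}\int W_i(\GI+\tau_nG_n)\ge\int Q_i(G).
\end{equation}

The next two lemmas are variants of results in \cite{FJM1,FJM2,MM1,MM2}. They involve a sequence $M\ge1$, which is needed in the Appendix.

\subsection{Behavior in the plate.}

For $\cU\in\mathbb U=H^1_{\gamma_0}(\omega)^2\times H^2_{\gamma_0}(\omega)$ we set
$$\cZ_{\alpha\beta}=e_{\alpha\beta}(\cU)+\frac\ell2\partial_\alpha\cU_3\,\partial_\beta\cU_3,\qquad \cJ_p(\cU)=\frac23\int_\omega Q_2(\nabla^2\cU_3)+2\int_\omega Q_2(\cZ).$$

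\begin{lemma}\label{lowp}
Let $\cE(v)\le CM^2E$ with $Ma$ bounded. Along a subsequence, $\cV/(Ma)\to z$ in $H^1(\omega)$ and $(\GR-\GI)\Ge_\alpha/(Ma)\to\partial_\alpha z$ in $L^4(\omega)$, where $z\in H^2_{\gamma_0}(\omega)^3$. For $0<\rho<\rho_0$,
\begin{equation}\label{lp}
\liminf\frac1{M^2E}\int_{(\omega\setminus D_\rho)\times I_\delta}W_p(\nabla v)\ge\frac23\int_{\omega\setminus D_\rho}\sum_{i=1}^3Q_2(\nabla^2z_i).
\end{equation}
If $M=1$, then $z=\cU_3\Ge_3$ and $\cV_\alpha/(\delta a)\wto\cU_\alpha$ in $H^1(\omega)$ for some $\cU\in\mathbb U$, and $2\int_{\omega\setminus D_\rho}Q_2(\cZ)$ may be added to the right-hand side.
\end{lemma}

\begin{proof}
We may assume that $Ma\to a_0$ and $(\GS-\GI)/(Ma)\wto\GB$ in $H^1$, with $\GB=0$ on $\gamma_0$. By \eqref{plate}, $(\GR-\GI)/(Ma)\to\GB$ in $L^4$, $\psi/(Ma)\wto\GB\Ge_3$ in $H^1$, and $\cV/(Ma)\to z$ in $H^1$ with $\partial_\alpha z=\GB\Ge_\alpha$.

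The rotations $\GR$ converge to $\GR_0=\GI+a_0\GB$, and $\GB+\GB^T+a_0\GB^T\GB=0$. Hence $\GR_0^T\partial_\alpha\GB$ is skew. The array $\GR_0\Ge_\gamma\cdot\partial_{\alpha\beta}z$ is then symmetric in $(\alpha,\beta)$ and skew in $(\beta,\gamma)$, so it vanishes. Thus $\partial_{\alpha\beta}z=\Pi_{\alpha\beta}\GR_0\Ge_3$ for a symmetric field $\Pi$, and $\sum_iQ_2(\nabla^2z_i)=Q_2(\Pi)$.

In the variables $(x',X_3)=(x',x_3/\delta)$ the strain $(\GR^T\nabla v-\GI)/(M\delta a)$ is bounded in $L^2$. Let $G$ be a weak limit. By \eqref{mom1},
$$\int_{-1}^1X_3G_{\beta\alpha}\,dX_3=\frac23(\GR_0^T\partial_\alpha\GB)_{\beta3}=-\frac23\Pi_{\alpha\beta}.$$
Set $\overline G_{\alpha\beta}=\frac12\int_{-1}^1(\sym G)_{\alpha\beta}\,dX_3$. Projecting on the functions $1$ and $X_3$, we get
$$\int_{-1}^1Q_p(G)\,dX_3\ge\frac23Q_2(\Pi)+2Q_2(\overline G),$$
and \eqref{lsc} gives \eqref{lp}.

If $M=1$, then \eqref{mom0}, $a\le C\delta$ and Korn's inequality in $\omega$ give $\|\cV_\alpha\|_{H^1}\le C\delta a$. So $z_\alpha=0$. Dividing \eqref{mom0} by $\delta a$ and passing to the limit, we find $\overline G=\cZ$.
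\end{proof}

\subsection{Behavior in the rod.}

For $k\in L^2(0,L;\R^3)$ and $\zeta\in L^2(0,L)$ we set
$$\cJ_r(k,\zeta)=\int_0^L\Big[\frac{\pi Y_r}8(k_1^2+k_2^2)+\frac{\pi\mu_r}4k_3^2+\frac{\pi Y_r}2\zeta^2\Big].$$

\begin{lemma}\label{lowr}
Let $\cE(v)\le CM^2E$ with $Mb_r$ bounded. Along a subsequence,
$$\frac{\GQ^T\GQ'}{Mb_r}\wto\widehat k,\qquad \frac{\GQ^T(\cY'-(\GQ-\GI)\Ge_3)}{M\eps b_r}\wto Z\qquad\hbox{in }L^2(0,L),$$
and, with $\zeta=Z_3$,
$$\liminf\frac{q^2}{M^2E}\int_{B_{\eps,\delta}}W_r(\nabla v)\ge\cJ_r(k,\zeta).$$
\end{lemma}

\begin{proof}
By \eqref{rod} the two weak limits exist and $\GQ$ converges uniformly. We use the variables $(X',x_3)=(x'/\eps,x_3)$. Again by \eqref{rod}, $\GQ^T\overline w/(M\eps^2b_r)$ has a weak limit $w$ in $L^2(0,L;H^1(D))$, and $\partial_3\overline w/(M\eps b_r)\wto0$ in $L^2$. So $(\GQ^T\nabla v-\GI)/(M\eps b_r)$ converges weakly to the matrix $G$ with columns $\partial_1w$, $\partial_2w$ and $Z+k\land X'$. We have
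$$Q_r(G)\ge\frac{Y_r}2G_{33}^2+\frac{\mu_r}2\sum_\alpha(G_{\alpha3}+G_{3\alpha})^2,$$
and $(-X_2,X_1)$ is orthogonal to all gradients in $L^2(D)$. We integrate over $D$ and apply \eqref{lsc}.
\end{proof}

\subsection{Behavior at the junction.}

Let $\R^3_-=\{X_3<0\}$ and $\mathbb H=\{\Phi\in L^6(\R^3_-;\R^3):\nabla\Phi\in L^2\}$. For $t\in\R$ and $\Gr\in\R^3$ we consider the problem of a bonded circular punch with no horizontal force:
\begin{equation}\label{punch}
\cK(t,\Gr)=\min\Big\{\int_{\R^3_-}Q_p(\nabla\Phi)\;:\;\Phi\in\mathbb H,\ \ t_1,t_2\in\R,\ \ \Phi=t_\alpha\Ge_\alpha+t\Ge_3+\Gr\land X\hbox{ on }D\times\{0\}\Big\}.
\end{equation}
By the Korn and trace inequalities in $\mathbb H$, the minimum is attained and $\cK$ is a positive definite quadratic form. The problem is invariant under the rotations and reflections which fix $\Ge_3$. Hence
$$\cK(t,\Gr)=K_1t^2+K_2(r_1^2+r_2^2)+K_3r_3^2,$$
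where the $K_j>0$ depend only on $\lambda_p$ and $\mu_p$. We also set
$$K_p=\frac{4\pi{\sf D}}3=\frac{4\pi Y_p}{3(1-\nu_p^2)}.$$

\begin{lemma}\label{lowj}
Let $b_c\to0$ and $\cE(v)\le CE$, and let $\cU$ be given by Lemma \ref{lowp}. There are $t\in\R$ and $\Gp,\Gr\in\R^3$ with
\begin{equation}\label{conv}
p_3=0,\qquad \Gp=0\ \hbox{ if }s_p=0,\qquad (t,\Gr)=0\ \hbox{ if }s_c=0,
\end{equation}
such that, along a subsequence,
\begin{equation}\label{foot}
\frac{\GQ(\delta)-\GI}b\to s_p\widehat\Gp+s_c\widehat\Gr,\qquad \frac{\cY_\alpha(\delta)}b\to0,\qquad \frac{\cY_3(\delta)}c\to\theta_1\cU_3(O)+\theta_2s_ct,
\end{equation}
and, for $0<\rho<\rho_0$,
$$\liminf\frac1E\int_{D_\rho\times I_\delta}W_p(\nabla v)\ge K_p|\Gp|^2+\cK(t,\Gr).$$
\end{lemma}

\begin{proof}
{\it Step 1. The energy in $(D_\rho\setminus D_h)\times I_\delta$ when $s_p>0$.} By \eqref{scaled} and $b_p\to0$, we may assume that $(\GR_*-\GI)/b_p$ tends to a skew matrix $\widehat\Gp$. We have $|\langle\partial_1\cV_2\rangle_h|\le C\delta a/h\le Ca=o(b_p)$. So \eqref{j1} gives $p_3=0$ and, with $\Psi=(\psi_1,\psi_2)$,
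\begin{equation}\label{tilt}
\langle\Psi\rangle_h/b_p\to\Gm=(p_2,-p_1).
\end{equation}
Since $\|\sym(\GR-\GI)\|_{L^2}\le Ca^2\le C\delta a$, the estimates \eqref{plate} give
\begin{equation}\label{shear}
\|\Psi\|_{H^1(\omega)}\le Ca,\qquad \|\Psi+\nabla\cV_3\|_{L^2(\omega)}\le C\delta a.
\end{equation}

Let $\perp$ denote the rotation by $\pi/2$. Set $\Gn=x'/|x'|$, $m_n=\Gm\cdot\Gn$, $m_\perp=\Gm\cdot\Gn^\perp$, and
$$H=\nabla^2\big((\Gm\cdot x')\ln|x'|\big)=\frac{m_n\GI_2+m_\perp(\Gn\otimes\Gn^\perp+\Gn^\perp\otimes\Gn)}{|x'|},\qquad T=(1-\nu_p)H+\nu_p(\tr H)\GI_2 .$$
Then $T:H=\big(2(1-\nu_p)|\Gm|^2+4\nu_pm_n^2\big)/|x'|^2$ and $Q_2(H)=\frac{\sf D}2T:H$. Therefore
\begin{equation}\label{circle}
\frac23\int_{\partial D_s}Q_2(H)=\frac{K_p|\Gp|^2}s\qquad(s>0).
\end{equation}
Let ${\bf J}=\Gn\otimes\Gn^\perp-\Gn^\perp\otimes\Gn$, which is a constant skew matrix, and let $\varphi=2m_\perp/|x'|$. Then $T=\widetilde T+\varphi{\bf J}$, where
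$$\widetilde T=\big[(1+\nu_p)m_n\Gn+(3-\nu_p)m_\perp\Gn^\perp\big]\otimes\frac{\Gn}{|x'|}+(1+\nu_p)\,\Gm^\perp\otimes\frac{\Gn^\perp}{|x'|}.$$
The bracket depends only on the polar angle. So the rows of $\widetilde T$ are divergence free away from $O$, and $\int_{\partial D_s}\widetilde T\Gn=4\pi\Gm$.

Let $\chi$ be the continuous, piecewise affine function of $|x'|$ which vanishes outside $[h,\rho]$ and equals $1$ on $[2h,\rho/2]$. We integrate by parts and use \eqref{shear} and the Poincar\'e inequality in $D_{2h}$. For fixed $\rho$ we obtain
$$\int_\omega\chi\widetilde T:\nabla\Psi=-\int_\omega\chi'\,\Psi\cdot\widetilde T\Gn=-4\pi\Gm\cdot\langle\Psi\rangle_h+O(a).$$
The field ${\bf J}\nabla(\chi\varphi)$ is orthogonal to gradients, and its $L^2$ norm is at most $C/h$. Hence
$$\Big|\int_\omega\chi\varphi\,{\bf J}:\nabla\Psi\Big|=\Big|\int_\omega(\Psi+\nabla\cV_3)\cdot{\bf J}\nabla(\chi\varphi)\Big|\le C\frac{\delta a}h\le Ca.$$

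We now apply \eqref{dual} with $G=\GR^T\nabla v-\GI$ and $\sigma=-a\Lambda^{-1/2}x_3\chi\,{\sf D}T$, completed by a zero third row and column. We have $\|\sigma\|_{L^\infty}\le Ca\Lambda^{-1/2}\to0$ and $\|G\|^2_{L^2(\Omega_\delta)}\le CE$. Write $G=(\nabla v-\GR)+(\GR-\GI)^T(\nabla v-\GR)$. The second term contributes to $\int\sigma:G$ at most
$$Ca\Lambda^{-1/2}\cdot\sqrt\delta\,a\cdot\sqrt E\le CE\Lambda^{-1/2}.$$
For the first term we use \eqref{mom1}, the two integrals above and \eqref{tilt}. We get
$$\int_{\Omega_\delta}\sigma:G=-\frac{2{\sf D}\delta^3a}{3\sqrt\Lambda}\int_\omega\chi T:\nabla\Psi+o(E)=2K_p|\Gp|^2E+o(E).$$
On the other hand $Q_p^*({\sf D}T)=Q_2(H)$ and $\ln(\rho/h)\le\Lambda$, so \eqref{circle} gives $\int Q_p^*(\sigma)\le K_p|\Gp|^2E$. We conclude that
$$\liminf\frac1E\int_{(D_\rho\setminus D_h)\times I_\delta}W_p(\nabla v)\ge K_p|\Gp|^2.$$

{\it Step 2. The energy in $\cC_h$ when $s_c>0$.} Here $\eps/\delta\to0$, so the sets $(\cC_h-\delta\Ge_3)/\eps$ exhaust $\R^3_-$. On them we define
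$$\Phi_\delta(X)=\frac1{\eps b_c}\GR_*^T\phi(\delta\Ge_3+\eps X),\qquad\hbox{so that}\quad \GR_*^T\nabla v=\GI+b_c\nabla\Phi_\delta.$$
By \eqref{gradphi} and the scale invariant Sobolev--Poincar\'e inequality, $\|\nabla\Phi_\delta\|_{L^2}+\|\Phi_\delta\|_{L^6}\le C$. A subsequence converges to some $\Phi\in\mathbb H$, weakly in $H^1$ of every half-ball.

By \eqref{scaled} and $b_c\to0$ we may assume that $(\GR_*^T\GQ(\delta)-\GI)/b_c\to\widehat\Gr$ and $\phi_F/(\eps b_c)\to(t_1,t_2,t)$. By \eqref{rod2}, the norm of $\overline w(\eps\,\cdot,\delta)/(\eps b_c)$ in $L^2(D)$ is at most $C\sqrt\eps\,b_r/b_c$, which tends to $0$. Since $\GR_*\to\GI$, \eqref{match} shows that $\Phi$ is admissible in \eqref{punch}. We apply \eqref{lsc} on larger and larger half-balls and use $E=\eps^3b_c^2$. This gives
$$\liminf\frac1E\int_{\cC_h}W_p(\nabla v)\ge\int_{\R^3_-}Q_p(\nabla\Phi)\ge\cK(t,\Gr).$$

{\it Step 3. The motion of the foot.} In all cases
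$$\frac{\GR_*-\GI}b\to s_p\widehat\Gp,\qquad \frac{\GQ(\delta)-\GR_*}b\to s_c\widehat\Gr,\qquad \frac{\phi_F\cdot\Ge_3}{\eps b}\to s_ct.$$
This comes from Steps 1 and 2 when $s_p$ or $s_c$ is positive, and from \eqref{scaled} when it is zero. The first estimate in \eqref{j2} and the continuity of $\cU_3$ give $\langle\cV_3\rangle_h/a\to\cU_3(O)$. The second one then gives the limit of $\cY_3(\delta)/c$. Finally $|\cY(\delta)|/b\le C(a/b+\eps)\to0$.
\end{proof}

\section{Asymptotic behavior of the sequence $m_\delta/E$.}

\subsection{Small strains under the foot.}

Assume that $b_c\to0$. A \emph{limit state} is an element $\xi=(\cU,k,\zeta,\Gp,t,\Gr)$ of
$$\mathbb U\times L^2(0,L;\R^3)\times L^2(0,L)\times\R^3\times\R\times\R^3$$
which satisfies \eqref{conv}. We denote by $\mathbb X$ the space of limit states. Each of them determines the rescaled rotation $\GA$ and displacement $\cW$ of the rod through
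\begin{equation}\label{kin}
\begin{aligned}
\GA'&=s_r(\GI+b_0\GA)\widehat k,&\GA(0)&=s_p\widehat\Gp+s_c\widehat\Gr,\\
\cW_\alpha'&=\GA\Ge_3\cdot\Ge_\alpha,&\cW_\alpha(0)&=0,\\
\cW_3'&=\theta_2s_r\zeta-\frac{\theta_3}2|\GA\Ge_3|^2,\qquad&\cW_3(0)&=\theta_1\cU_3(O)+\theta_2s_ct.
\end{aligned}
\end{equation}
Its elastic energy and its total energy are
\begin{align*}
\cI(\xi)&=\cJ_p(\cU)+\cJ_r(k,\zeta)+K_p|\Gp|^2+\cK(t,\Gr),\\
\cJ(\xi)&=\cI(\xi)-2\int_\omega f_p\cdot\cU-\pi\int_0^L\Big(f_r\cdot\cW+\frac14g_\alpha\cdot\GA\Ge_\alpha\Big).
\end{align*}
We say that a sequence of admissible deformations \emph{converges to} $\xi$ if, in $L^2$,
\begin{equation}\label{cv}
\Big(\frac{\cV_1}{\delta a},\frac{\cV_2}{\delta a},\frac{\cV_3}a\Big)\to\cU,\qquad
\Big(\frac{\cY_1}b,\frac{\cY_2}b,\frac{\cY_3}c\Big)\to\cW,\qquad \frac{\cM_\alpha}b\to\GA\Ge_\alpha .
\end{equation}

If $b_0>0$, then $\GI+b_0\GA$ is a field of rotations and we have Kirchhoff's inextensible rod. If $b_0=0$, then $\GA=\widehat\cQ$ with $\cQ'=s_rk$. In that case the variables $(\Gp,t,\Gr)$ can be eliminated by minimization, which leaves the junction energy
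\begin{equation}\label{spring}
\frac{K_1\big(\cW_3(0)-\theta_1\cU_3(O)\big)^2}{\theta_2^2s_c^2}+\frac{\cQ_1(0)^2+\cQ_2(0)^2}{s_c^2/K_2+s_p^2/K_p}+\frac{K_3\cQ_3(0)^2}{s_c^2}.
\end{equation}
A term with zero denominator stands for the constraint that its numerator vanishes. So the rigid conditions $\cQ(0)=0$, $\cW_3(0)=\theta_1\cU_3(O)$ are all imposed if and only if $s_c=s_p=0$.

We can now state the main result.

\begin{theorem}\label{main}
Assume \eqref{H} and $b_c\to0$.
\begin{itemize}
\item[(i)] If $\cE(v_\delta)\le CE$, a subsequence converges to some $\xi\in\mathbb X$ with $\liminf\cE(v_\delta)/E\ge\cI(\xi)$.
\item[(ii)] Every $\xi\in\mathbb X$ is the limit of a sequence $v_\delta$ with $\limsup\cE(v_\delta)/E\le\cI(\xi)$.
\item[(iii)] If the forces \eqref{forces} satisfy $(S_p)$ and $(S_r)$, then $\cJ$ attains its minimum and
$$\lim\frac{m_\delta}E=\min_{\xi\in\mathbb X}\cJ(\xi).$$
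Every sequence with $J(v_\delta)=m_\delta+o(E)$ has a subsequence converging to a minimizer of $\cJ$.
\end{itemize}
\end{theorem}

\begin{proof}
{\it Step 1. Proof of (i).} Lemmas \ref{lowp}, \ref{lowr} and \ref{lowj}, with $M=1$, provide $\xi$. Their lower bounds concern disjoint regions. We add them and let $\rho\to0$ to obtain the inequality.

It remains to check \eqref{cv} in the rod. The field $\GA_\delta=(\GQ-\GI)/b$ is bounded in $H^1(0,L)$ and satisfies
$$\GA_\delta'=\frac{b_r}b(\GI+b\GA_\delta)\frac{\GQ^T\GQ'}{b_r}.$$
By \eqref{foot} it converges uniformly to the solution $\GA$ of \eqref{kin}, and \eqref{rod2} gives the limit of $\cM_\alpha/b$. On $]\delta,L[$ we have $\cY'=(\GQ-\GI)\Ge_3+\eps b_r\GQ Z_\delta$ with $Z_\delta\wto Z$. As in \cite{BG2}, we use the identity
\begin{equation}\label{inext}
(\GQ-\GI)\Ge_3\cdot\Ge_3=-\tfrac12|(\GQ-\GI)\Ge_3|^2.
\end{equation}
Either $b_0=0$ and $\GQ\to\GI$, or $b_0>0$ and $\theta_2=0$. In both cases $\cY_\alpha'/b\wto\cW_\alpha'$ and $\cY_3'/c\wto\cW_3'$ in $L^2$. With \eqref{foot} this proves \eqref{cv}.

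\medskip{\it Step 2. Test deformations in the plate.} The energy $\cI$ and the fields $(\cU,\cW,\GA)$ depend continuously on $\xi$. By Lemma \ref{dense} and a diagonal argument, it is enough to prove (ii) up to an arbitrarily small error in the energy, and for the following data:

$\bullet$ $k$ and $\zeta$ are smooth with compact support in $]0,L[$;

$\bullet$ $\cU$ is smooth, vanishes near $\overline{\gamma_0}$ and equals $\cU_3(O)\Ge_3$ near $O$.

\noindent Fix a small $\tau>0$. By the same lemma there is a Lipschitz field $\Phi$ with bounded support, admissible in \eqref{punch}, such that $\int Q_p(\nabla\Phi)\le\cK(t,\Gr)+\tau$. We take $\Phi=0$ if $s_c=0$. Choose a smooth function $g$ with $g=0$ on $]-\infty,\tau]$, $g=1$ on $[1-\tau,+\infty[$ and $\int g'^2\le1+3\tau$. Choose $\chi_0\in C_c^\infty(\R^3)$ equal to $1$ on the unit ball. Set
$$\nu'=\frac{\nu_p}{1-\nu_p},\qquad \Gm=(p_2,-p_1),\qquad w(x')=-(\Gm\cdot x')\,g\Big(\frac{\ln|x'|}{\ln\eps}\Big),$$
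and $\varrho=b_p\Gp+b_c\Gr$, $X=(x-\delta\Ge_3)/\eps$. In $\Omega_\delta$ we take $u=u^0+u^p+u^c+u^*$, where
\begin{align*}
u^0_\alpha&=\delta a\,\cU_\alpha-ax_3\partial_\alpha\cU_3,&
u^0_3&=a\,\cU_3-\delta ax_3\Big(\nu'\tr\cZ+\frac\ell2|\nabla\cU_3|^2\Big)+\frac{a\nu'}2x_3^2\Delta\cU_3,\\
u^p_\alpha&=-b_px_3\partial_\alpha w,& u^p_3&=b_p\Big(w+\frac{\nu'}2x_3^2\Delta w\Big),\\
u^c&=\eps b_c\Phi(X),& u^*&=\eps\chi_0(X)\big(\exp\widehat\varrho-\GI-\widehat\varrho\,\big)X.
\end{align*}
For small $\eps$ the last three fields are supported in $\Omega'=D_{\eps^\tau}\times I_\delta$, where $u^0$ is constant. For $|x'|\le\eps^{1-\tau}$ we have $u^p=b_p\Gp\land x$. So $u$ vanishes on $\gamma_0\times I_\delta$, and the foot moves exactly rigidly:
\begin{equation}\label{rigidfoot}
u=u_F+(\exp\widehat\varrho-\GI)x'\ \hbox{ on }F,\qquad u_F=a\,\cU_3(O)\Ge_3+\delta b_p\Gp\land\Ge_3+\eps b_c(t_\alpha\Ge_\alpha+t\Ge_3).
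\end{equation}
This exactness is needed because $q$ may be arbitrarily large.

\medskip{\it Step 3. Their energy.} Consider $u^p$ first. It is zero unless $s_p>0$, and then $\delta/\eps^{1-\tau}\to0$ by \eqref{facts}. The Hessian of $w$ is supported in $\{\eps^{1-\tau}\le|x'|\le\eps^\tau\}$. With $H$ as in the proof of Lemma \ref{lowj},
$$|\nabla w|\le C,\qquad \nabla^2w=\frac{g'}\Lambda H+O\Big(\frac1{\Lambda^2|x'|}\Big),\qquad |\nabla^3w|\le\frac C{\Lambda|x'|^2}.$$
Thus $|\nabla u^p|\le Cb_p$. The entries of $e(u^p)$ are $-b_px_3\partial_{\alpha\beta}w$, $\nu'b_px_3\Delta w$, and shear terms whose squared $L^2$ norm is at most $CE(\delta/\eps^{1-\tau})^2$. By \eqref{circle},
$$\frac1E\int_{\Omega_\delta}Q_p(\nabla u^p)=\frac{2\Lambda}3\int_\omega Q_2(\nabla^2w)+o(1)\to K_p|\Gp|^2\int g'^2.$$

Next, $u^c$ is zero unless $\eps/\delta\to0$. So $\int_{\Omega_\delta}Q_p(\nabla u^c)=E\int_{\R^3_-}Q_p(\nabla\Phi)$ for small $\eps$. The supports of $e(u^p)$ and $e(u^c)$ are disjoint.

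We have $|\nabla u^c|\le Cb_c$ and $|\nabla u^*|\le C|\varrho|^2$, and both fields are supported in a set of volume at most $C\eps^2\min(\eps,\delta)$. Since $b_p^4\delta\le CE\Lambda^2$,
$$\int_{\Omega'}\big(|\nabla u^*|^2+|\nabla u|^4\big)\le C\big(b_p^4\delta\eps^{2\tau}+b_c^4\eps^3\big)\le CE\big(\Lambda^2\eps^{2\tau}+b_c^2\big)=o(E).$$
So the Green--St Venant tensor ${\bf E}=e(u)+\frac12\nabla u^T\nabla u$ equals $e(u^p)+e(u^c)+o(\sqrt E)$ in $L^2(\Omega')$.

Outside $\Omega'$ we have $u=u^0$. There ${\bf E}/(\delta a)$ is, up to a uniform $o(1)$, the block diagonal matrix with blocks $A=\cZ-(x_3/\delta)\nabla^2\cU_3$ and $-\nu'\tr A$. The value of $Q_p$ on this matrix is $Q_2(A)$.

Finally $\nabla u\to0$ uniformly. So the polar decomposition gives $W_p(\nabla v)=Q_p({\bf E})+o(|{\bf E}|^2)$ uniformly, and
$$\limsup\frac1E\int_{\Omega_\delta}W_p(\nabla v)\le\cJ_p(\cU)+(1+3\tau)K_p|\Gp|^2+\cK(t,\Gr)+\tau.$$

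\medskip{\it Step 4. Test deformations in the rod.} Let ${\bf P}$ solve ${\bf P}'=b_r{\bf P}\widehat k$ with ${\bf P}(\delta)=\exp\widehat\varrho$. It takes its values in $SO(3)$. With $X'=x'/\eps$ and $k^\perp=(-k_2,k_1,0)$ we set
\begin{gather*}
\widetilde w=-\nu_r\Big[(\zeta+k^\perp\cdot X')X'-\frac12|X'|^2k^\perp\Big],\\
v=\delta\Ge_3+u_F+\int_\delta^{x_3}(1+\eps b_r\zeta){\bf P}\Ge_3+{\bf P}\big(x'+\eps^2b_r\widetilde w\big).
\end{gather*}
For small $\delta$ this matches \eqref{rigidfoot}, so $v$ is admissible. We have
$${\bf P}^T\nabla v=\GI+\eps b_rG+O(\eps^2b_r),\qquad G=\big(\partial_{X_1}\widetilde w\,\big|\,\partial_{X_2}\widetilde w\,\big|\,\zeta\Ge_3+k\land X'\big),$$
and $Q_r(G)=\frac{Y_r}2(\zeta+k^\perp\cdot X')^2+\frac{\mu_r}2k_3^2|X'|^2$. As $q^2\eps^4b_r^2=E$, the energy of the rod divided by $E$ tends to $\cJ_r(k,\zeta)$.

We now check \eqref{cv}. We have $({\bf P}(\delta)-\GI)/b\to\GA(0)$, $u_{F,\alpha}/b\to0$ and $u_{F,3}/c\to\cW_3(0)$. The convergences in the rod follow as in Step 1. In the plate, $u^p_\alpha$ is odd in $x_3$ and $u_3^p/a\to0$ uniformly. Also $\|u^c+u^*\|_{L^2(\Omega_\delta)}=o(\sqrt E)$, so these two fields contribute $o(\delta a)$ to $\cV$ in $L^2(\omega)$. Only $u^0$ remains, and it gives the limit $\cU$. This proves (ii).

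\medskip{\it Step 5. Proof of (iii).} By \eqref{work}, the rescaled work of the forces converges whenever \eqref{cv} holds. So (ii) gives
\begin{equation}\label{upper}
\limsup m_\delta/E\le\inf_{\mathbb X}\cJ
\end{equation}
for all forces. Now assume $(S_p)$ and $(S_r)$, and let $J(v_\delta)=m_\delta+o(E)$. By Lemma \ref{apriori} and (i), every subsequence has a further subsequence which converges to some $\xi$ and along which $\cJ(\xi)\le\liminf m_\delta/E$. Together with \eqref{upper} this proves (iii).
\end{proof}

\begin{remark}\rm
Assumption $(S_r)$ is optimal for a rigid junction, up to the case of equality. Let $b_0=s_c=0$, and suppose that the form in $(S_r)$ is negative at some $(0,\varkappa)$. Take $k=n\varkappa\Ge_1$ and all the other components of $\xi$ equal to zero. Then $\cJ(\xi)\to-\infty$ as $n\to\infty$, and \eqref{upper} gives $m_\delta/E\to-\infty$.
\end{remark}

For a single material ($q=1$) we have $b_c/b_r=\sqrt\eps$ and $(b_p/b_r)^2=\eps^4\Lambda/\delta^3$. This gives the first threshold announced in the Introduction. The model of \cite{BG2} is the case $s_c=s_p=\theta_2=0$, $\ell=\theta_1=\theta_3=1$. We turn to the scaling of \cite{BG1}.

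\begin{cor}\label{cor}
Assume \eqref{old}, and take the forces of \cite{BG1}, that is \eqref{forces} with $b_r$ and $a$ in place of $b$ and $c$.

$\bullet$ If $\eta>-1/2$ and $(S_p)$, $(S_r)$ hold, then $m_\delta/E$ tends to the minimum of the plate--rod energy under the rigid conditions $\cW_\alpha(0)=0$, $\cQ(0)=0$, $\cW_3(0)=\cU_3(O)$.

$\bullet$ If $\eta=-1/2$ and $(S_p)$, $(S_r)$ hold, the last two conditions are replaced by the energy $\cK\big(\cW_3(0)-\cU_3(O),\cQ(0)\big)$. The limit is smaller than the rigid infimum by at least $N(0)^2/(4K_1)$.

$\bullet$ If $\eta<-1/2$, if $f_{r,3}$ is the only nonzero load and if $N(0)\ne0$, then $m_\delta/E\to-\infty$.
\end{cor}

\begin{proof}
Here $a=\eps b_r$, $b_r\le\eps$, $b_p/b_r=\eps\sqrt\Lambda$ and $b_c/b_r=(\delta^3/\eps)^{1/2}=\eps^{\eta+1/2}$. So \eqref{H} holds, $b_c\to0$ and $s_p=0$.

If $\eta\ge-1/2$, then $b=b_r$, $c=a$ and $s_r=\theta_1=\theta_2=1$. Moreover $s_c=0$ if $\eta>-1/2$, and $s_c=1$ if $\eta=-1/2$. We apply Theorem \ref{main}. In the second case, adding a component $t$ to a rigid state changes $\cJ$ by $K_1t^2-N(0)t$, whose minimum is $-N(0)^2/(4K_1)$.

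If $\eta<-1/2$, the force is $c/a$ times \eqref{forces}, and $c/a\ge b_c/b_r\to\infty$. Apply (ii) to the state whose only nonzero component is $t=N(0)$. The resulting sequence satisfies $J(v_\delta)/E\le C-(c/a)\big(\theta_2N(0)^2+o(1)\big)$, which proves the claim if $\theta_2>0$. For any value of $\theta_2$, we may compute directly on the deformation of Steps 2--4. It translates the rod by $u_F$, with $u_{F,3}=\eps b_ct$. Hence $J(v_\delta)/E\le C-(b_c/b_r)N(0)N(\delta)\to-\infty$.
\end{proof}

\begin{remark}\label{overlap}\rm
In \cite{BG1} the plate and the rod overlap in the cylinder $D_\eps\times I_\delta$. The limit is computed there with the plate's density in this cylinder, as we do, but the coercivity estimate also gives the cylinder the stiffness of the rod. Corollary \ref{cor} shows that, when the cylinder is made of the plate's material, the main theorem of \cite{BG1} must be restricted to $\eta>-1/2$. A stiff rod running through the plate is a different structure, about which we make no claim. Our coefficients $\pi\mu_r/4$ for the torsion and $\pi/4$ for the couples come from $\int_DX_\alpha^2=\pi/4$ for each $\alpha$; the arXiv version of \cite{BG1} prints $\pi\mu_r/8$ and $\pi/2$.
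\end{remark}

\subsection{Finite strains under the foot.}

The only case of \eqref{H} left is $b_c\to b_*>0$. Then $b_0>0$, $s_c>0$, $s_p=\theta_1=\theta_2=0$ and $\theta_3=1$. Here we assume in addition that $W_p$ is continuous and that $W_p\le C\dist^2(\cdot,SO(3))$.

Let $W_p^{qc}$ be the quasiconvex envelope of $W_p$. It is continuous. We recall two facts on bounded Lipschitz domains (see \cite[Chapters 8 and 9]{Dac}). The functional $\int W_p^{qc}(\nabla\cdot)$ is weakly lower semicontinuous in $H^1$. For given boundary values, it has the same infimum as $\int W_p(\nabla\cdot)$. For $\GQ_0\in SO(3)$ we set
$${\cal H}(\GQ_0)=\inf\Big\{\int_{\R^3_-}W_p^{qc}(\GI+\nabla\Phi)\;:\;\Phi\in\mathbb H,\ \ \Phi-(\GQ_0-\GI)X\hbox{ is constant on }D\times\{0\}\Big\}.$$

\begin{theorem}\label{finite}
Under these assumptions, statements (i)--(iii) of Theorem \ref{main} hold for the states $\xi=(\cU,k,\zeta,\GQ_0)$, $\GQ_0\in SO(3)$, with the initial values $\GA(0)=(\GQ_0-\GI)/b_0$ and $\cW(0)=0$ in \eqref{kin}, and with
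$$\cI(\xi)=\cJ_p(\cU)+\cJ_r(k,\zeta)+b_*^{-2}{\cal H}(\GQ_0).$$
\end{theorem}

\begin{proof}
Only the treatment of the region under the foot changes. In Step 2 of Lemma \ref{lowj}, let $\Phi$ be the weak limit of $b_c\Phi_\delta$, and let $\GQ_0=\lim\GQ(\delta)$. By \eqref{match} and $\GR_*\to\GI$, the field $\Phi$ is admissible for ${\cal H}(\GQ_0)$. Lower semicontinuity on half-balls replaces \eqref{lsc}, and $\cY(\delta)\to0$ by \eqref{scaled}. This gives (i).

Since $0\le W_p^{qc}(\GI+G)\le C|G|^2$, the integral defining ${\cal H}$ is continuous on $\mathbb H$. By Lemma \ref{dense} it has almost minimizers supported in a half-ball. By the second fact above, applied in this half-ball, there is an admissible $\Phi$ with bounded support and $\int W_p(\GI+\nabla\Phi)\le{\cal H}(\GQ_0)+\tau$. We take $u=u^0+\eps\Phi(X)$ in the plate and ${\bf P}(\delta)=\GQ_0$ in the rod. The foot again moves rigidly, with $u_F\to0$. The energy near it is $\eps^3\int W_p(\GI+\nabla\Phi)$, and $\eps^3/E\to b_*^{-2}$. The rest of the proof is unchanged.
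\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{apriori}]
{\it Step 1. The work of the forces.} Let $\cE(v)\le M^2E$ with $M\ge1$. In \eqref{work} we write $2\int f_{p,\alpha}\cV_\alpha=\int\Sigma_{\alpha\beta}e_{\alpha\beta}(\cV)$ and use \eqref{mom0}. We also write $\pi\int_\delta^Lf_{r,3}\cY_3=N(\delta)\cY_3(\delta)+\int_\delta^LN\cY_3'$ and use \eqref{inext}. By \eqref{rod}, \eqref{rod2}, \eqref{plate} and \eqref{scaled},
$$\Big|\frac1E\int_{\cal S}f\cdot u-M^2(T_p+T_r)\Big|\le CM,$$
where, with $y_\delta=(\GQ-\GI)\Ge_3/(Mb)$,
$$T_p=-\frac a{2\delta}\int_\omega\Sigma_{\alpha\beta}\frac{(\GR-\GI)\Ge_\alpha}{Ma}\cdot\frac{(\GR-\GI)\Ge_\beta}{Ma},\qquad T_r=-\frac{b^2}{2c}\int_\delta^LN|y_\delta|^2.$$
Both $T_p$ and $T_r$ are bounded. So the bound on $m_\delta$ follows from the bound on $\cE$.

In $(S_p)$ and $(S_r)$ the last term is weakly continuous, and the other terms form the square of a Hilbert norm. Hence there is $\gamma\in]0,1[$ such that the last term is at least $-\gamma$ times the sum of the others. For $(S_r)$ this is used only when $b_0=0$.

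{\it Step 2. Argument by contradiction.} Suppose that $J(v)\le E$ and $M^2=\cE(v)/E\to\infty$ along a subsequence. Then $\liminf(T_p+T_r)\ge1$. We may assume that $Ma$ and $Mb$ converge in $[0,+\infty]$. We may also assume that the fractions of $\cE(v)$ stored in $\Omega_\delta\setminus\cC_h$, in $\cC_h$ and in the rod converge to $e_p$, $e_c$ and $e_r$, whose sum is $1$.

If $Ma\to\infty$, then $T_p\to0$ because rotations are bounded. Otherwise Lemma \ref{lowp}, with $\rho\to0$, gives
$$\lim T_p=-\frac\ell2\sum_i\int_\omega\Sigma\nabla z_i\cdot\nabla z_i\le\frac{2\gamma}3\sum_i\int_\omega Q_2(\nabla^2z_i)\le\gamma e_p.$$

If $\theta_3=0$ or $Mb\to\infty$, then $T_r\to0$. Otherwise $b_0=0$, $s_p=0$ by \eqref{facts}, and Lemma \ref{lowr} applies. We may assume that $y_\delta\wto y$ in $H^1(0,L)$ and $\GQ\to\GQ_\infty$ uniformly. Then $y'=s_r\varkappa$ with $\varkappa=\GQ_\infty(k\land\Ge_3)$, and $\frac{\pi Y_r}8\int|\varkappa|^2\le e_r$. Since $s_p=0$,
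$$y(0)=\lim\frac{(\GQ(\delta)-\GR_*)\Ge_3}{Mb}.$$
If $s_c=0$, this limit is zero by \eqref{scaled}. If $s_c>0$, then $\eps\le\delta$ eventually, and \eqref{j4} gives $K_0|y(0)|^2\le s_c^2e_c$. In both cases $y(0)=s_cy_0$ with $K_0|y_0|^2\le e_c$. We apply $(S_r)$ to each component of $(y_0,\varkappa)$ and obtain $\lim T_r\le\gamma(e_c+e_r)$.

Altogether $1\le\gamma(e_p+e_c+e_r)=\gamma$, which is impossible.
\end{proof}

\begin{lemma}\label{dense}
(a) The fields $\cU\in C^\infty(\overline\omega;\R^3)$ which vanish near $\overline{\gamma_0}$ and equal $\cU_3(O)\Ge_3$ near $O$ are dense in $\mathbb U$.

(b) A field $\Phi\in\mathbb H$ with affine trace on $D\times\{0\}$ is a limit in $\mathbb H$ of Lipschitz fields with bounded support and the same trace on $D\times\{0\}$.
\end{lemma}

\begin{proof}
(a) Smooth functions vanishing near $\overline{\gamma_0}$ are dense in $H^j_{\gamma_0}(\omega)$, because $\omega$ is Lipschitz and $\overline{\gamma_0}$ is Ahlfors regular; see \cite{BMMM}. Let $\cU$ be such a field. Let $\chi$ be smooth, equal to $0$ on $]-\infty,1]$ and to $1$ on $[2,+\infty[$, and set $\chi_s=\chi(\ln|x'|/\ln s)$ for small $s>0$. For $j=1,2$, $\nabla^j\chi_s$ is supported in $\{s^2\le|x'|\le s\}$ and bounded by $C/(|x'|^j|\ln s|)$. Also $|\cU_3-\cU_3(O)|\le C|x'|$. So the squared norm of $\chi_s(\cU-\cU_3(O)\Ge_3)$ in $\mathbb U$ is at most $C/|\ln s|$. We subtract this field from $\cU$.

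(b) After subtracting a smooth field with bounded support, we may assume that the trace is zero. Since $\Phi\in L^6$, cutting off at a large radius changes it little in $\mathbb H$. After a slight dilation, the trace vanishes on $D_{1+\tau}\times\{0\}$ for some $\tau>0$. Let $\chi\in C_c^\infty(D_{1+\tau}\times\R)$ be equal to $1$ near $\overline D\times\{0\}$. Then $\chi\Phi\in H^1_0(\R^3_-)$ is a limit of fields in $C_c^\infty(\R^3_-)$. The remainder $(1-\chi)\Phi$ is a limit of fields $(1-\chi)\Phi_n$, where the $\Phi_n$ are smooth with bounded support.
\end{proof}

\end{document}
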